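# Finite-Size Critical Behaviour of Globally Coupled Stratonovich Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetization of $L$ globally coupled Stratonovich models throughout the critical region, for every ratio of the noise strength $\sigma^2$ to the coupling $D>0$. We prove an asymptotic formula whose relative error vanishes uniformly, however the limits of large size and of criticality are combined. It contains the non-universal exponent of the infinite array and the exponent $1$ of a finite array as limiting cases. It also gives the shift of the critical point, the amplitudes, the logarithmic corrections and the full crossover function. At $\sigma^2=2D$ the finite-size scaling changes character. For stronger noise the critical window has width $L^{-2D/\sigma^2}$, and the limit law of the magnetization depends on the order of the nonlinearity although the critical exponent does not.

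*Introduction.* Arrays of nonlinear units with multiplicative noise are a standard setting for ordering far from equilibrium [1–3]. For an infinite globally coupled array with cubic nonlinearity, Birner et al. [4] found that the magnetization vanishes with the exponent $\beta=\max\{1/2,\sigma^2/(2D)\}$. The same non-universality appears in population extinction [5].

Muñoz, Colaiori and Castellano [6] pointed out that this law fails close to the transition of a finite array. They distinguished three noise regimes, described the fluctuating mean field by an effective single-site equation, and proposed a phenomenological scaling theory. Senf, Altrock and Behn [7] computed the crossover from $\beta=1$ to $\beta=1/2$ in the limit $D\to\infty$, where the non-universal regime is absent. Rigorous work on finite arrays [8,9] decides between extinction and persistence but does not give the size of the order parameter. Large finite arrays without the nonlinearity were studied in [10,11].

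In this paper we solve the crossover at every finite coupling, with proofs. The main result is Eq. (16). To our knowledge it is the first determination of the scaling function and its amplitudes at finite $D$. Technical estimates are proved in Notes A–F at the end.

The variables $x_i>0$, $i=1,\dots,L$, obey the Stratonovich equations
$$
\dot x_i=ax_i-x_i^{p+1}+x_i\xi_i-\frac{D}{L-1}\sum_{j\ne i}(x_i-x_j),\tag{1}
$$
where the $\xi_i$ are independent Gaussian white noises of strength $\sigma^2$, and $p\ge1$. The case $p=2$ is one ferromagnetic component of the model of [4], and $p=1$ is the logistic model. We measure time in units of $2/\sigma^2$ and $x_i$ in units of $(\sigma^2/2)^{1/p}$, and put
$$
\varepsilon=1+\frac{2a}{\sigma^2},\qquad \alpha=\frac{2D}{\sigma^2},\qquad \gamma=\min\{p,\alpha\},\qquad \alpha_1=\min\{1,\alpha\}.
$$
Constants $c,C>0$ do not depend on $L$ or $\varepsilon$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $c\le A/B\le C$.

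*Global coupling.* Let $M=\sum_ix_i$, $\bar x=M/L$, $z_i=x_i/M$, $y_i=Lz_i$, and
$$
c_i=\frac{L(1-z_i)}{L-1}\le2,\qquad S=\sum_iz_i^2,\qquad R=\sum_iz_ix_i^p,\qquad \mu_q=\frac1L\sum_iy_i^q .
$$
The generator of (1) is
$$
\mathcal G=\mathcal G_0-\sum_ix_i^{p+1}\partial_i,\qquad
\mathcal G_0=\sum_i\big[x_i^2\partial_i^2+(\varepsilon x_i-\alpha x_i+\alpha c_i\bar x)\partial_i\big].\tag{2}
$$

We use two published results.

- In the linear system, generated by $\mathcal G_0$, the profile $z$ has a unique stationary law $\langle\cdot\rangle_0$, and $M$ grows at the rate $\varepsilon-\varepsilon_c$, where $\varepsilon_c(L)=\langle S\rangle_0$ [8].
- In the full system all $x_i$ tend to zero if $\varepsilon<\varepsilon_c$. For $\varepsilon>\varepsilon_c$ there is a unique stationary law $\langle\cdot\rangle$ on $(0,\infty)^L$ [9, Theorems 2.1 and 2.2].

Both laws are permutation invariant by uniqueness. We assume $\varepsilon>\varepsilon_c$. The order parameter is $m_L=\langle\bar x\rangle$. We also use the weighted average $\langle G\rangle_*=\langle MG\rangle/\langle M\rangle$.

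Since $R\ge\bar x^p$, all positive moments of $M$ are finite. Hence $\langle\mathcal GG\rangle=0$ whenever $\mathcal GG$ and $x_i\partial_iG$ are bounded by a polynomial in $M$ at fixed $L$. Indeed, the increment of $G$ is then integrable by Itô's formula, and an integrable difference of two equally distributed variables has mean zero. All our test functions are of this kind. For example, $G=M$ gives $\langle R\rangle_*=\varepsilon$.

Let $Y$ have the stationary law of $\mathcal A=y^2\partial_y^2+\alpha(1-y)\partial_y$, familiar from [12]. Its density is proportional to $y^{-2-\alpha}e^{-\alpha/y}$, and
$$
EY^q=\alpha^q\,\Gamma(1+\alpha-q)/\Gamma(1+\alpha),\qquad q<1+\alpha .
$$
Note A shows that, for $0<q<1+\alpha$, $0\le j\le1$ and small $\varepsilon$,
$$
\langle M^j\mu_q\rangle\le C\langle M^j\rangle,\qquad\langle\mu_q\rangle_0\le C.\tag{3}
$$
It also establishes *local equilibrium*: as $L\to\infty$ and $\varepsilon\to0$, $\max_iz_i\to0$ and the empirical distribution of the $y_i$ tends to the law of $Y$. Both limits hold in probability under $\langle\cdot\rangle_*$ and under $\langle\cdot\rangle_0$.

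The argument rests on two exact relations. For the first, let $g_\lambda$, $\lambda\ge0$, be the bounded positive solution on $(0,\infty)$ of
$$
xg'=(\lambda xg+x^p+\alpha)\,g-\alpha .\tag{4}
$$
It decreases from $1$ to $0$ (Note B). Put $F_\lambda=\exp[-\lambda\sum_i\int_0^{x_i}g_\lambda]$. Using (4) and $\sum_ic_i=L$, differentiation gives
$$
\mathcal GF_\lambda=\lambda MF_\lambda\Big[\frac\alpha L\sum_ic_i\big(1-g_\lambda(x_i)\big)-\varepsilon\sum_iz_i\,g_\lambda(x_i)\Big].\tag{5}
$$
The nonlinear term, whose average may be dominated by rare large $x_i$, has been absorbed into $g_\lambda$.

There is a linear counterpart. Put $U(w)=Ee^{-wY}$, $h=-U'/U$ and $\ell=1-h$. From $E\mathcal Ae^{-wY}=0$ we see that $h(\lambda x)$ solves (4) without the term $x^p$. Thus (5) also holds with $\mathcal G_0$, $h(\lambda x)$ and
$$
F^0_\lambda=\prod_iU(\lambda x_i)\le U(\lambda M)\tag{6}
$$
in place of $\mathcal G$, $g_\lambda(x)$ and $F_\lambda$. The inequality is Jensen's, and $U$ decays faster than any power.

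The function $\ell$ increases from $0$ to $1$, and $\ell U=E[(Y-1)(1-e^{-wY})]$. Hence, as $w\to0$,
$$
\ell(w)\sim\frac{w}{\alpha-1}\ \ (\alpha>1),\qquad w\ln\frac1w\ \ (\alpha=1),\qquad\psi w^\alpha\ \ (\alpha<1),\tag{7}
$$
with $\psi=\alpha^\alpha\Gamma(1-\alpha)/\Gamma(1+\alpha)$.

Integrating (4) from infinity gives
$$
1-g_\lambda(x)=x^\alpha e^{x^p/p}\int_x^\infty u^{-\alpha-1}e^{-u^p/p}\big[u^p+\lambda u\,g_\lambda(u)^2\big]du=:n(x)+\lambda\ell_\lambda(x),\tag{8}
$$
where $n=1-g_0$. As $x\to0$,
$$
n(x)\sim\frac{x^p}{\alpha-p}\ \ (\alpha>p),\qquad x^p\ln\frac1x\ \ (\alpha=p),\qquad p^{-\alpha/p}\,\Gamma(1-\alpha/p)\,x^\alpha\ \ (\alpha<p).
$$
Eq. (8) also gives $\ell_\lambda\le C\ell$ on $(0,1]$, and the following limits, uniformly for bounded $\lambda$. If $\alpha\ge1$, then $\ell_\lambda(x)\sim\ell(x)$. If $\alpha<1$, then $1-g_\lambda(x)\sim\chi(\lambda)x^\alpha$, where
$$
\chi(\lambda)=\int_0^\infty u^{-\alpha-1}e^{-u^p/p}\big[u^p+\lambda u\,g_\lambda(u)^2\big]du .\tag{9}
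$$
For $\alpha<1$ we define $\rho(\lambda)=\psi\lambda^\alpha/\chi(\lambda)$. By Note B, $\chi$ is continuous, $0<\rho<1$, and $\lambda^p(1-\rho)$ has a finite positive limit as $\lambda\to\infty$.

The second relation measures the distance to the critical point. Let $\zeta$ be distributed as $y$ under $\langle\cdot\rangle_0$, let $Y_1,\dots,Y_L$ be independent copies of $Y$, and put
$$
H(x)=E\ln\sum_i\zeta_ix_i,\qquad H^0(x)=E\ln\sum_iY_ix_i=\int_0^\infty(e^{-\lambda}-F^0_\lambda)\frac{d\lambda}\lambda .
$$
We use the usual time-reversal symmetry of the linear system. Since the coupling is symmetric, reversing the paths and the noise in the Feynman–Kac formula shows that its propagator $T_t$ has the same law as its transpose. Stationarity of the profile then gives
$$
EH(T_tx)=E\ln(x\cdot T_t\zeta)=H(x)+(\varepsilon-\varepsilon_c)t .
$$
Therefore $\mathcal G_0H=\varepsilon-\varepsilon_c$, and
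$$
\varepsilon-\varepsilon_c=\Big\langle\sum_ix_i^{p+1}\partial_iH\Big\rangle.\tag{10}
$$
Note C shows that, uniformly in $x$ and $i$,
$$
|H-\ln M|\le C,\qquad M\partial_iH\asymp M\partial_iH^0\asymp1,\qquad\partial_iH/\partial_iH^0\to1\quad(L\to\infty).\tag{11}
$$

*Critical point.* The difference $H^0-\ln M$ depends only on the profile, so $\langle\mathcal G_0(H^0-\ln M)\rangle_0=0$. Also $\mathcal G_0\ln M=\varepsilon-S$. The linear version of (5), evaluated at $\varepsilon=0$ and $M=1$, now gives
$$
\varepsilon_c=\int_0^\infty\Big\langle F^0_\lambda\,\frac\alpha L\sum_ic_i\,\ell(\lambda y_i/L)\Big\rangle_0d\lambda .\tag{12}
$$
Divide by $\ell(1/L)$. By local equilibrium, (3) and (7), the integrand tends to $\alpha e^{-\lambda}\lambda^{\alpha_1}EY^{\alpha_1}$. For $1<q<1+\alpha$ it is bounded by $CU(\lambda)(1+\lambda^q)\langle\mu_q\rangle_0$. Dominated convergence yields $\varepsilon_c\sim\alpha\Gamma(1+\alpha_1)EY^{\alpha_1}\ell(1/L)$, that is,
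$$
\varepsilon_c(L)\sim
\begin{cases}
\dfrac{\alpha}{(\alpha-1)L}, & \alpha>1,\\[2mm]
\dfrac{\ln L}{L}, & \alpha=1,\\[2mm]
\dfrac{\alpha^{2\alpha}\,\Gamma(1-\alpha)}{\Gamma(\alpha)}\,L^{-\alpha}, & \alpha<1 .
\end{cases}\tag{13}
$$
In the original variables the transition is at $a_c(L)=-\tfrac12\sigma^2[1-\varepsilon_c(L)]$.

*Critical behaviour.* Define the scale
$$
b(\varepsilon)=(\varepsilon/\kappa)^{1/\gamma}\quad(\alpha\ne p),\qquad b(\varepsilon)=\Big[\frac{p\,\varepsilon}{\kappa\ln(1/\varepsilon)}\Big]^{1/p}\quad(\alpha=p),\tag{14}
$$
with
$$
\kappa=\frac1{\Gamma(\alpha)}\times
\begin{cases}
\alpha^p\,\Gamma(\alpha-p), & \alpha>p,\\
\alpha^\alpha, & \alpha=p,\\
\alpha^\alpha p^{-\alpha/p}\,\Gamma(1-\alpha/p), & \alpha<p .
\end{cases}\tag{15}
$$
These constants are chosen so that $\alpha\,EY^\gamma\,n(b)\sim\varepsilon$. The exponent $1/\gamma$ is that of [4].

**Theorem.** *Let $\alpha>0$ and $p\ge1$, and put $\theta=\varepsilon_c(L)/\varepsilon$. As $L\to\infty$ and $\varepsilon\to0$ in any manner with $\varepsilon>\varepsilon_c(L)$,*
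$$
m_L(\varepsilon)=[1+o(1)]\;b(\varepsilon)\,(1-\theta)\,f(\theta).\tag{16}
$$
*The function $f$ is continuous and positive on $[0,1]$, and $f(0)=1$. For $\alpha\ge1$,*
$$
f(\theta)=(\gamma\theta)^{1/\gamma-1}\,\frac{\Gamma\big(\frac1{\gamma\theta}\big)}{\Gamma\big(1+\frac{1-\theta}{\gamma\theta}\big)} .\tag{17}
$$
*For $\alpha<1$,*
$$
f(\theta)=\frac{\alpha}{\theta\Lambda}\;\frac{\int_0^\infty\rho(u)\,\Pi(u)\,u^{-2-s}\,du}{\int_0^\infty[1-\rho(u)]\,\Pi(u)\,u^{-1-s}\,du},\qquad
\Pi(u)=E\prod_{k\ge1}\rho\Big(\frac{u}{V_1\cdots V_k}\Big).\tag{18}
$$
*Here $s\ge0$ and $\Lambda$ are defined by*
$$
\frac{\Gamma(1+\alpha)\Gamma(1+s)}{\Gamma(1+\alpha+s)}=\theta,\qquad\Lambda^\alpha=\frac{\alpha^\alpha\,\Gamma(1-\alpha)}{\theta\,\chi(0)},
$$
*and the $V_k$ are independent $\mathrm{Beta}(1+s,\alpha)$ variables.*

*If $\theta$ converges to a limit in $(0,1)$, the stationary law of $X=\bar x/b$ converges to the probability measure proportional to $X^{-1}Q(dX)$. The measure $Q$ is given by (21) for $\alpha\ge1$ and by (23) for $\alpha<1$. If $\theta\to0$, then $X\to1$ in probability.*

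To prove the theorem it suffices to consider sequences along which $\varepsilon_c/\varepsilon$ converges. From now on $\theta\in[0,1]$ denotes the limit. We first identify the weighted law of $X$ and then find $m_L$ from (10).

Since $n(b)\asymp\varepsilon>\varepsilon_c\asymp\ell(1/L)\ge c\,n(1/L)$, we have $Lb\ge c$. For fixed $t>0$ the parameter $\lambda=t/(Lb)$ is therefore bounded. For $\alpha<1$, Eqs. (13)–(15) give $Lb\to\Lambda$, with $\Lambda=\infty$ if $\theta=0$.

The variable $X$ is tight under $\langle\cdot\rangle_*$. Indeed, the test function $\sum_i\int_0^{x_i}g_0$ gives
$$
\Big\langle\frac\alpha L\sum_ic_i\,n(x_i)\Big\rangle_*\le\varepsilon .
$$
By local equilibrium a fixed fraction of the sites has $y_i,c_i\ge1/2$, with probability tending to one. The limiting probability of $X>A$ is thus at most $C\lim\varepsilon/n(Ab/2)\le CA^{-\gamma}$. Let $Q$ be a subsequential limit law of $X$ on $[0,\infty)$.

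By (7)–(9), locally uniformly in $v\ge0$,
$$
\frac\alpha\varepsilon\big[1-g_\lambda(bv)\big]\to
\begin{cases}
v^\gamma/EY^\gamma+\theta tv, & \alpha\ge1,\\[1mm]
\dfrac{v^\alpha}{EY^\alpha}\,\dfrac{\chi(t/\Lambda)}{\chi(0)}, & \alpha<1 .
\end{cases}\tag{19}
$$
For the term $\theta tv$ we used $\lambda\ell(b)\le Ct\,\ell(1/L)$ if $\theta=0$, and $\ell(b)/b\sim L\ell(1/L)$ if $\theta>0$. In the latter case, for $\alpha=1$, note that $\ln b\sim-\ln L$.

Local equilibrium and (3) give $\sum_iz_ig_\lambda(x_i)\to1$ and $F_\lambda-e^{-tX}\to0$ in probability. We average (5), divide by $\lambda\varepsilon\langle M\rangle$, and insert (19) at $v=Xy_i$. The required uniform integrability is proved in Note D. The result is, for all $t>0$,
$$
\int e^{-tX}\big[\Omega(t,X)-1\big]Q(dX)=0,\qquad
\Omega=\begin{cases}X^\gamma+\theta tX, & \alpha\ge1,\\ X^\alpha\chi(t/\Lambda)/\chi(0), & \alpha<1 .\end{cases}\tag{20}
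$$

This equation determines $Q$. If $\theta=0$, the measure $(X^\gamma-1)Q$ has zero Laplace transform, so $Q$ is concentrated at $1$. If $\theta>0$, letting $t\to\infty$ shows that $Q(\{0\})=0$.

For $\theta>0$ and $\alpha\ge1$, Eq. (20) says $\theta(XQ)'=(1-X^\gamma)Q$ in the sense of distributions. Hence
$$
Q(dX)\propto X^{1/\theta-1}\exp[-X^\gamma/(\gamma\theta)]\,dX .\tag{21}
$$

For $\theta>0$ and $\alpha<1$, put $\hat Q(u)=\int e^{-u\Lambda X}Q(dX)$. Eq. (20) at $t=u\Lambda$ reads
$$
\int(\Lambda X)^\alpha e^{-u\Lambda X}Q(dX)=\frac{\Gamma(1+\alpha)}{\theta}\,u^{-\alpha}\rho(u)\hat Q(u).
$$
Multiply by $(u-w)^{\alpha-1}/\Gamma(\alpha)$ and integrate over $u>w$. This gives, for $w\ge0$,
$$
\hat Q(w)=\frac\alpha\theta\int_w^\infty(u-w)^{\alpha-1}u^{-\alpha}\rho(u)\hat Q(u)\,du .\tag{22}
$$
Note F shows that a positive decreasing solution of (22) must be a multiple of $u^{-1-s}\Pi(u)$. Setting $w=0$ and $\hat Q(0)=1$ fixes the constant:
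$$
\hat Q(u)=\frac{\theta\,u^{-1-s}\,\Pi(u)}{\alpha\int_0^\infty\rho(v)\Pi(v)v^{-2-s}dv}.\tag{23}
$$
In all cases $Q$ is unique, so the whole sequence converges.

We now compute $m_L$. By (11) we may replace $\partial_iH$ in (10) by $\partial_iH^0=\int_0^\infty F^0_\lambda\,h(\lambda x_i)\,d\lambda$. The error is relative, so the replacement is valid however close $\varepsilon$ is to $\varepsilon_c$. With $\lambda=t/(Lb)$ we obtain
$$
1-\frac{\varepsilon_c}\varepsilon\sim\frac{m_L}b\int_0^\infty I_L(t)\,dt,\qquad
I_L(t)=\frac{\big\langle F^0_\lambda\sum_ix_i^{p+1}h(\lambda x_i)\big\rangle}{\varepsilon\langle M\rangle}.\tag{24}
$$
The relation $\langle\mathcal GF^0_\lambda\rangle=0$ and the linear version of (5) give
$$
I_L(t)=\Big\langle F^0_\lambda\Big[\sum_iz_ih(\lambda x_i)-\frac{\alpha}{\varepsilon L}\sum_ic_i\,\ell(\lambda x_i)\Big]\Big\rangle_* .
$$
Here $\lambda x_i=tXy_i/L$. The argument leading to (20), together with (13), yields
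$$
I_L(t)\to I(t)=\int e^{-tX}\Big[1-\frac{\theta\,(tX)^{\alpha_1}}{\Gamma(1+\alpha_1)}\Big]Q(dX).\tag{25}
$$
Note E proves $0\le I_L(t)\le\min\{1,Ct^{-1-\nu}\}$ for some $\nu>0$. Dominated convergence in (24) therefore gives (16), with $1/f(\theta)=\int_0^\infty I(t)\,dt$. This integral is finite, and it is positive because $I(0+)=1$.

It remains to evaluate it, using (20).

- For $\theta=0$ we have $I(t)=e^{-t}$, so $f(0)=1$.
- For $\alpha\ge1$ we have $I(t)=\int X^\gamma e^{-tX}Q(dX)$. Thus $1/f=\int X^{\gamma-1}Q(dX)$, and (21) gives (17).
- For $\alpha<1$ we have $I(u\Lambda)=[1-\rho(u)]\hat Q(u)$, and (23) gives (18).

The limit $f(\theta)$ is attained along every sequence with $\varepsilon_c/\varepsilon\to\theta$. A diagonal argument then shows that $f$ is continuous on $[0,1]$, and (16) holds uniformly.

Finally, let $\theta<1$. Since $\langle1/X\rangle_*=b/m_L$ is bounded, Fatou's lemma gives $\int X^{-1}Q(dX)<\infty$. Integrating (25) over $t$ gives $1/f=(1-\theta)\int X^{-1}Q(dX)$. For continuous $\varphi$ with compact support in $(0,\infty)$ it follows that
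$$
\langle\varphi(X)\rangle=\frac{m_L}{b}\Big\langle\frac{\varphi(X)}X\Big\rangle_*\to\frac{\int\varphi(X)X^{-1}Q(dX)}{\int X^{-1}Q(dX)} .
$$
This completes the proof.

*Conclusion.* Eq. (16) covers the whole critical region. For $\varepsilon\gg\varepsilon_c(L)$ it gives $m_L\sim b(\varepsilon)$, which is the law of [4] with its amplitude. For every large fixed $L$ it gives $\beta=1$: as $\varepsilon\downarrow\varepsilon_c$,
$$
m_L\simeq f(1)\,b(\varepsilon_c)\,\frac{\varepsilon-\varepsilon_c}{\varepsilon_c},
$$
with a relative error that vanishes as $L\to\infty$. For the cubic model the scales of the crossover are as follows.

| Noise | Window $\varepsilon_c(L)$ | Magnetization in the window | Scaling function |
|---|---|---|---|
| $\sigma^2<D$ | $L^{-1}$ | $L^{-1/2}$ | (17), $\gamma=2$ |
| $\sigma^2=D$ | $L^{-1}$ | $(L\ln L)^{-1/2}$ | (17), $\gamma=2$ |
| $D<\sigma^2<2D$ | $L^{-1}$ | $L^{-\sigma^2/(2D)}$ | (17), $\gamma=2D/\sigma^2$ |
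| $\sigma^2=2D$ | $L^{-1}\ln L$ | $L^{-1}\ln L$ | $f=1$ |
| $\sigma^2>2D$ | $L^{-2D/\sigma^2}$ | $L^{-1}$ | (18) |

For $\sigma^2\le2D$ the limit law is the stationary law of a single Stratonovich model with nonlinearity $x^{1+\gamma}$. In this range our result proves an effective description of the kind proposed in [6] and fixes its parameters. For $D\to\infty$ it reduces to the crossover of [7].

For $\sigma^2>2D$ the law is instead fixed by the integral equation (22). By (20) it determines $\rho$ up to a change of scale, and the decay of $1-\rho$ determines $p$. The limit law therefore depends on the order of the nonlinearity, although $\beta$ does not. A natural interpretation is that $M$ is of order one in this window, so that a single site reaching the saturation scale carries a finite share of the total.

We have treated stationary properties for global ferromagnetic coupling. Nearest neighbour coupling, the dynamics, and the rate of convergence in (16) are not addressed here.

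## Notes

**A. Moments and local equilibrium.** Let $\Phi\ge0$ satisfy $x\Phi'\ge q\Phi$ with $q\ge1$, and let $0\le k\le q$. Then
$$
\mathcal G\Big[M^{-k}\sum_i\Phi(x_i)\Big]\le M^{-k}\sum_i\Big\{x_i^2\Phi''(x_i)+\Big[(\varepsilon-\alpha)x_i+2\alpha\bar x-\Big(1-\frac kq\Big)x_i^{p+1}\Big]\Phi'(x_i)\Big\}.\tag{26}
$$
To see this, note that the terms in which a derivative acts on $M^{-k}$ add up to
$$
kM^{-k}\Big\{[R+(k+1)S-\varepsilon]\sum_i\Phi(x_i)-2\sum_iz_ix_i\Phi'(x_i)\Big\}.
$$
Since $\Phi(x)/x$ increases, Chebyshev's sum inequality with weights $z_i$ gives
$$
R\sum_i\Phi(x_i)\le\sum_ix_i^p\Phi(x_i),\qquad S\sum_i\Phi(x_i)\le\sum_iz_i\Phi(x_i).
$$
Now $\Phi\le x\Phi'/q$ and $k+1\le2q$ give (26).

For $1<q<1+\alpha$ take $\Phi=x^q$ and $k=q-j$. Averaging (26) gives
$$
(1+\alpha-q-\varepsilon)\langle M^j\mu_q\rangle\le2\alpha\langle M^j\mu_{q-1}\rangle .
$$
Since $\mu_{q-1}\le\mu_q^{1-1/q}$, Hölder's inequality yields the first bound in (3). The second follows in the same way, with $j=\varepsilon=0$ and no nonlinearity. For $q\le1$ we have $\mu_q\le1$.

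For $1<q\le2$ we have $\max_iz_i^2\le S\le L^{1-q}\mu_q$. Hence $S$ and $\max_iz_i$ tend to zero in mean under both laws.

By Itô's formula, with independent Brownian motions $W_i$,
$$
dy_i=\big[\alpha(c_i-y_i)+2y_i(S-z_i)+y_i(R-x_i^p)\big]dt+\sqrt2\,y_i\Big(dW_i-\sum_kz_k\,dW_k\Big).\tag{27}
$$
Let $\varphi\in C_c^2(\mathbb R^2)$. On its support, $z_i\le C/L$ and $x_i^p\le C\bar x^p\le CR$ for $i=1,2$. Thus
$$
\mathcal G[M\varphi(y_1,y_2)]=M\big[(\mathcal A_1+\mathcal A_2)\varphi+O(\varepsilon+R+S+1/L)\big],
$$
and the error term has vanishing $\langle\cdot\rangle_*$ average.

The pair $(y_1,y_2)$ is tight because $\langle y_i\rangle_*=1$. Every limit law annihilates $(\mathcal A_1+\mathcal A_2)\varphi$ for all such $\varphi$. By Echeverría's theorem [13, Ch. 4, Theorem 9.17], a probability law with this property is stationary for the associated diffusion, which here has Lipschitz coefficients. The stationary law is unique, since two solutions driven by the same noise approach each other exponentially fast. It is the law of two independent copies of $Y$.

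By exchangeability, $L^{-1}\sum_i\varphi(y_i)$ therefore converges in mean square to $E\varphi(Y)$ for every bounded continuous $\varphi$ of one variable. For $\langle\cdot\rangle_0$, omit the weight $M$ and the nonlinear terms.

**B. The functions $g_\lambda$ and $\rho$.** For $g\ge0$, the right side of (4) vanishes on a decreasing curve $\bar g(x)\le\alpha/(\alpha+x^p)$ and is negative below it. The solution with $g(x_0)=0$, continued to the left, stays between $0$ and $\bar g$ and increases with $x_0$. Its limit as $x_0\to\infty$ is a positive decreasing solution $g_\lambda\le\bar g$.

Eq. (8) follows by variation of constants, because the homogeneous solution $x^\alpha e^{x^p/p}$ is unbounded. It shows that $g_\lambda(0+)=1$. Subtracting the equations for $\lambda$ and $\lambda'$ gives in the same way
$$
|g_\lambda(x)-g_{\lambda'}(x)|\le|\lambda-\lambda'|\,x^\alpha e^{x^p/p}\int_x^\infty u^{-\alpha}e^{-u^p/p}du .
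$$
This proves uniqueness, and continuity of $g_\lambda$ and $\chi$ in $\lambda$.

Let $\alpha<1$ and $d(x)=h(\lambda x)-g_\lambda(x)$. Then $xd'=[\lambda x(h(\lambda x)+g_\lambda)+\alpha]d-x^pg_\lambda$, so
$$
x^{-\alpha}d(x)=\int_x^\infty u^{p-\alpha-1}g_\lambda(u)\,\frac{U(\lambda u)}{U(\lambda x)}\,e^{-\lambda\int_x^ug_\lambda}\,du .
$$
Letting $x\to0$ gives $0<\chi(\lambda)-\psi\lambda^\alpha\le C\lambda^{\alpha-p}$. The same formula shows that $g_\lambda(w/\lambda)\to h(w)$ as $\lambda\to\infty$. By dominated convergence,
$$
\lambda^p(1/\rho-1)\to\psi^{-1}\int_0^\infty w^{p-\alpha-1}h(w)U(w)^2dw>0 .
$$

For $p=1$ there is a closed form. The function $\exp(-\lambda\int_0^xg_\lambda)$ is the bounded solution of Kummer's equation $xv''-(\alpha+x)v'=\alpha\lambda v$. The expansion of Tricomi's function at $0$ gives
$$
\rho(\lambda)=(\alpha\lambda)^\alpha\,\Gamma(1+\alpha\lambda)/\Gamma(1+\alpha+\alpha\lambda).
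$$

**C. Proof of (11).** In the linear version of (27) the drift is at least $\alpha-(2\alpha+2)y_i$, and the quadratic variation rate is at most $4y_i^2$. For $k,\eta>0$ the test function $(\eta+y_i)^{-k}$ thus gives
$$
E(\eta+\zeta_i)^{-k-1}\le C_k\,E(\eta+\zeta_i)^{-k}.
$$
By Jensen's inequality and $\eta\to0$, all negative moments of $\zeta_i$ are bounded uniformly in $L$. By convexity the same holds for $\zeta\cdot z$, uniformly in $z$. By (3), $\zeta_i$ and $\zeta\cdot z$ also have a bounded moment of some order greater than one.

Jensen's inequality gives $E\ln\zeta_1\le H-\ln M\le0$. Next, $M\partial_iH=E[\zeta_i/(\zeta\cdot z)]$. Hölder's inequality bounds both this expectation and $E[(\zeta\cdot z)/\zeta_i]$ from above. Their product is at least one, so $M\partial_iH\asymp1$. The same argument applies to $H^0$.

Couple $\zeta$ and $(Y_i)$ by sorting both vectors and applying a common uniform random permutation. Then $E|\zeta_i-Y_i|$ is the mean Wasserstein distance between the two empirical distributions. It tends to zero by local equilibrium and (3). Hence
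$$
\frac{\zeta_i}{\zeta\cdot z}-\frac{Y_i}{\sum_jY_jz_j}\to0
$$
in probability, uniformly in $z$ and $i$. This difference has a bounded moment of order greater than one, so its mean also tends to zero.

**D. Uniform integrability in (20) and (25).** Fix $t$ and $\max\{1,\gamma\}<q<1+\alpha$. Put $\tilde x_i=\min\{x_i,1\}$ and $\tilde X=(Lb)^{-1}\sum_i\tilde x_i$. By (8), $n(b)\asymp\varepsilon$ and $\lambda\ell(b)\le C\varepsilon$,
$$
1-g_\lambda(x_i)\le C\varepsilon\,[1+(\tilde x_i/b)^q].
$$
Also $F_\lambda\le e^{-c\tilde X}$, because $g_\lambda(1)\ge c$ for bounded $\lambda$.

The ratio $\sum_i\min\{x_i,A\}^q/(\sum_i\min\{x_i,A\})^q$ is nondecreasing in $A$, as differentiation shows. Hence $L^{-1}\sum_i(\tilde x_i/b)^q\le\tilde X^q\mu_q$. Since $\mu_q\ge1$, we obtain
$$
F_\lambda\,\frac1{\varepsilon L}\sum_ic_i\big(1-g_\lambda(x_i)\big)\le C\mu_q .
$$
In the linear case the same bound follows from (6) and $\ell(tXy_i/L)\le C\varepsilon[1+(Xy_i)^q]$. Finally, $\mu_q^{q'/q}\le\mu_{q'}$ for $q<q'<1+\alpha$. So (3) makes $\mu_q$ uniformly integrable under $\langle\cdot\rangle_*$.

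**E. The bound on $I_L$.** Put $A(j)=\varepsilon^{-1}\langle X^jR\rangle$. This is finite for $j\ge-p$, and $A(1)=\langle X\rangle$. By (6) and $h\le1$,
$$
I_L(t)\le\frac{\langle U(tX)XR\rangle}{\varepsilon A(1)}\le\min\Big\{1,\;Ct^{-1-\nu}\frac{A(-\nu)}{A(1)}\Big\}.
$$
It suffices to prove $A(-\nu)\le CA(1)$ for some $\nu>0$.

For $0<j\le1$, the test functions $M^j$ and $e^{jH}$ give
$$
\varepsilon\langle M^j\rangle=\langle M^jR\rangle+(1-j)\langle M^jS\rangle,
$$
$$
\Big\langle e^{jH}\Big[\varepsilon-\varepsilon_c+j\sum_i(x_i\partial_iH)^2-\sum_ix_i^{p+1}\partial_iH\Big]\Big\rangle=0 .
$$
By (11) and $\varepsilon>\varepsilon_c$, the second identity implies $\langle M^jS\rangle\le C_j\langle M^jR\rangle$. The first then gives
$$
\langle X^j\rangle\le C_jA(j).\tag{28}
$$

Now set $\eta=\alpha_1/3$, $\gamma_\pm=\gamma\pm\eta$ and $\nu=\gamma-2\eta>0$. Define $\Phi(0)=0$ and
$$
\Phi'(x)=\int_1^\infty w^{-\alpha-1}\omega(wx)\,dw,\qquad\omega(x)=\min\{x^p,x^{\gamma_-}\}.
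$$
Then $x^2\Phi''-\alpha x\Phi'=-x\omega$. The ratio $\Phi'(x)/x^{\gamma_-}$ is nondecreasing, and it is constant for $x\ge1$. Hence $x\Phi'\ge q\Phi$ with $q=1+\gamma_-$. Moreover $\Phi'\asymp n$ on $(0,1]$, so
$$
\Phi'(x)\le Cx^{\gamma_-},\qquad\Phi'(bv)\le C\varepsilon\,(v^{\gamma_-}+v^{\gamma_+}).
$$
Apply (26) with $k=1+\nu<q$. Since $x\omega+(1-k/q)x^{p+1}\Phi'\ge cx^{p+1}$, averaging gives
$$
\langle M^{-\nu}R\rangle\le C\Big\langle M^{-\nu}\Big[\varepsilon\sum_iz_i\Phi'(x_i)+\frac1L\sum_i\Phi'(x_i)\Big]\Big\rangle .
$$
Multiply by $(Lb)^\nu/\varepsilon$ and use the bounds on $\Phi'$, then (3) and (28):
$$
A(-\nu)\le C\big\langle X^\eta(\mu_q+\mu_{\gamma_-})+X^{3\eta}\mu_{\gamma_+}\big\rangle\le C\,[A(\eta)+A(3\eta)].
$$
For $j=\eta$ and $j=3\eta$, Hölder's inequality gives $A(j)\le A(-\nu)^\tau A(1)^{1-\tau}$ with $\tau=(1-j)/(1+\nu)<1$. Therefore $A(-\nu)\le CA(1)$.

**F. Solution of (22).** Put $\phi(u)=u^{1+s}\hat Q(u)$ and $u_k=u_0/(V_1\cdots V_k)$. Substituting $u=w/v$ in (22) and using the definition of $s$ gives
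$$
\phi(u_0)=E[\rho(u_1)\phi(u_1)].
$$
Thus $\phi(u_n)\prod_{k=1}^n\rho(u_k)$ is a positive martingale. Since $1-\rho(u)\le Cu^{-p}$, the product $P=\prod_{k\ge1}\rho(u_k)$ is almost surely positive, and $E(1-P)\le Cu_0^{-p}$.

We first show that $\phi$ is bounded at infinity. Fix $u_0$ with $E(1-P)\le1/4$. For $u>2u_0$, stop at the first $k$ with $u_k\ge u/2$. The density of $V_k$ is increasing, so the stopped value lies in $[u/2,u]$ with probability at least $1/2$. On that interval $\phi\ge2^{-1-s}\phi(u)$, because $\hat Q$ decreases. Optional stopping gives $\phi(u)\le2^{3+s}\phi(u_0)$.

The martingale is therefore bounded for every $u_0>0$, and $\phi(u_n)$ converges almost surely. Its limit is unchanged by finite permutations of the $V_k$, so it is constant by the Hewitt–Savage zero–one law. The constant does not depend on $u_0$, because the law of $u_1$ for a larger starting point is absolutely continuous with respect to its law for a smaller one. Hence $\phi(u_0)$ is a constant multiple of $EP=\Pi(u_0)$.
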